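\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[top=2.75cm, bottom=2.75cm, left=2.75cm, right=2.75cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\eps{\varepsilon}
\def\cO{{\cal O}}
\def\St{\widetilde{S}}
\def\head#1{\vskip 0.4cm\noindent{\em #1}\par\nopagebreak\vskip 0.1cm}
\def\proof{\noindent{\em Proof.} }
\def\qed{\hfill$\Box$\vskip 0.2cm}

\begin{document}
\thispagestyle{empty}
\vspace*{2truecm}
\centerline{\bf \large Stabilizing Reducible Matter Curves in Global F-Theory Models}
\vspace{1.5truecm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a global $SU(5)$ model the matter and Higgs multiplets in the fundamental representation share one curve, which is irreducible for generic complex structure. Andreas and Curio asked whether the locus on which this curve splits can be stabilized. We show that four-form flux does this, with no additional $U(1)$. For every nodal splitting into unobstructed components, over a sufficiently positive base, we construct a smooth fourfold and a quantized $SU(5)$-invariant flux. Its superpotential is exactly a sum of squares of the parameters which smooth the nodes, so its supersymmetric locus is the splitting locus. We compute the $D3$-brane tadpole as a sum over codimension three points and match it with the heterotic five-brane number. An explicit compact model has three generations, a curve stabilized in three components, and $796$ three-branes.
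\end{abstract}

\newpage

\section{Reducible Matter Curves in Global F-Theory}

Our setting is F-theory on an elliptic Calabi-Yau fourfold over a threefold $B_3$, with gauge group $SU(5)$ on a surface $S\subset B_3$. We write $X$ for the resolved fourfold, $c_1$ for $c_1(S)$, and $-t$ for the class of the normal bundle of $S$.

\head{The Problem}

Andreas and Curio [\ref{AC}] worked out the special loci which a global model forces on $S$. The ${\bf 10}$ lives on a curve $(h)$ of class $c_1-t$ and the ${\bf \overline 5}$ on a curve $(P)$ of class $8c_1-3t$. These meet in points of $E_6$ and $D_6$ enhancement. Two questions were left open there.

The first concerns the tadpole. Their Euler number contained a term $\#(P\cap Q)$ without a heterotic counterpart, where $(Q)$ is an auxiliary curve of class $9c_1-3t$. The second concerns the Higgs fields. One would like $(P)$ to break into three curves, carrying $H_u$, $H_d$ and the matter multiplets. This is a condition on the complex structure, and they asked whether anything holds the moduli there.

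\head{Earlier Work}

The first question has been settled. The Euler number was conjectured in [\ref{BGJW}] and derived from explicit resolutions [\ref{EY}, \ref{MSN}, \ref{EJK}]; it has no such term. The vertical $SU(5)$-invariant flux, its quantization and its charge are also known [\ref{MSN}, \ref{KMW}]. That flux is built from divisor classes, so it is of type $(2,2)$ everywhere and fixes no complex structure moduli.

The usual way to split $(P)$ is to impose an additional $U(1)$, see e.g.~[\ref{BGJW}, \ref{KMW}]. Donagi and Wijnholt [\ref{DW}] discussed factorizations of $P$, and obtained three generations from fluxes on Noether-Lefschetz loci of the spectral cover. Braun, Collinucci and Valandro [\ref{BCV}] built fluxes from algebraic surfaces which appear for special moduli, and they split a Higgs curve in a compact $SU(5)\times U(1)$ model. Fluxes attached to matter surfaces are constructed in [\ref{BMPW}], and we use the same construction.

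Exhibiting an algebraic cycle shows that the tuned locus is {\em contained in} the supersymmetric locus. Stabilization is the {\em opposite} inclusion, and we know of no proof of it for the splitting of a matter curve. It is a variational Hodge problem, for which general criteria are given in [\ref{Bloch}]. The idea of carrying a middle-dimensional class on a nodal divisor and following its nodes under deformation is taken from Thomas [\ref{T}].

\head{The Result}

We answer the second question, and extend the tadpole computation to the resulting vacua. Let $(P)$ split into components $P_i$ as specified in section~\ref{SU5}.
\begin{itemize}
\item {\em Codimension one:} One of the exceptional divisors of $X$ is the blow-up of a smooth threefold along the matter curve. It has a double point wherever two components cross, and it survives every small deformation of $X$.
\item {\em Codimension two:} Each component gives an $SU(5)$-invariant flux $G_i$. If $\eps_p$ is a suitably normalized parameter smoothing the crossing $p$, the superpotential of $G=\sum\nu_iG_i$ is
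\begin{equation}\label{W}
W=\sum_{i<j}(\nu_i-\nu_j)\sum_{p\in\Sigma_i\cap\Sigma_j}\eps_p^2 .
\end{equation}
Here $\Sigma_i$ is the proper transform of $P_i$ after blowing up the $D_6$ points. The formula has no higher order terms, and it holds on the whole local moduli space of $X$, including non-polynomial deformations. For distinct $\nu_i$ the supersymmetric locus is exactly the splitting locus, and all directions transverse to it are massive (Theorems~\ref{general} and \ref{main}).
\item {\em Codimension three:} The $D3$-brane charge of $G$ is a sum over the crossings and the $E_6$ and $D_6$ points (Theorem~\ref{charge}). The number $\#(P\cap Q)$, which is absent from the Euler number, reappears in this charge.
\end{itemize}
The flux fixes only the moduli which would smooth the curve. We do not treat the remaining moduli, hypercharge flux, or the vector-like spectrum, which can jump when a curve splits [\ref{Bies}].

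\section{The Superpotential near a Nodal Divisor}

In this section $X$ is any smooth projective fourfold with trivial canonical bundle. Its local moduli space $M$ is smooth by the Bogomolov-Tian-Todorov theorem. We take $M$ to be a small polydisc, with fourfolds $X_s$ and holomorphic volume forms $\Omega_s$, and $X_0=X$. A real class $G\in H^4(X)$, transported flatly, has the superpotential $W_G(s)=\int G\wedge\Omega_s$ [\ref{GVW}]. The form $\Omega_s$ and its first derivatives span $H^{4,0}\oplus H^{3,1}$. Hence $G$ is of type $(2,2)$ on $X_s$ exactly on the {\em supersymmetric locus}
\begin{equation}
W_G=0,\qquad dW_G=0 .
\end{equation}

\head{Periods of Cycles in a Divisor}

Let $D\subset X$ be a divisor whose only singularities are ordinary double points $p$, and suppose that it extends to a family of divisors $D_s\subset X_s$. By the Morse lemma with parameters there are coordinates near $p$ in which
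\begin{equation}
D_s=\{w_1^2+w_2^2+w_3^2+w_4^2=\eps_p(s)\},\qquad \eps_p(0)=0 .
\end{equation}
Let $U_p$ be a small closed ball around $p$. The link $\Lambda_p=D\cap\partial U_p$ is $S^3\times S^2$. Intersection with it assigns to $T\in H_4(D,{\bf Z})$ an integer $\mu_p(T)\in H_3(\Lambda_p,{\bf Z})\cong{\bf Z}$.

\begin{lemma}\label{period}
There are nowhere vanishing holomorphic functions $v_p$ on $M$ such that
\[
W_T=\sum_p\mu_p(T)\,v_p\,\eps_p^2\qquad\mbox{for all }T\in H_4(D,{\bf Z}).
\]
In particular $W_T=0$ if $D$ is smooth.
\end{lemma}

\proof Outside the balls the pairs $(X_s,D_s)$ form a differentiably trivial family. Use this to transport the part of $T$ outside the balls to a chain in $D_s$. Its boundary consists of three-cycles in $D_s\cap\partial U_p$. Close it up by cones in the balls $U_p$, and call their boundaries $b_p$. This gives a continuous family of cycles, so it represents the flat transport of $T$.

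The outer chain lies in a complex threefold, on which the $(4,0)$-form $\Omega_s$ vanishes. In $U_p$ write $\Omega_s=g(w,s)\,d^4w=d\theta_s$ with a holomorphic three-form $\theta_s$. By Stokes' theorem the cone contributes $\int_{b_p}\theta_s$.

Regard $\eps=\eps_p$ for the moment as an independent small parameter. For $\eps\ne0$ the set $\{\sum w_k^2=\eps\}\cap U_p$ is the disc bundle of $T^*S^3$, and $\theta_s$ is closed on it. The inclusion of its boundary is an isomorphism on $H_3$. A generator is the boundary of $\sqrt\eps\,B^4$, where $B^4\subset{\bf R}^4$ is the unit ball. Its orientation does not depend on the sign of the root. We use it to fix the sign of $\mu_p$ and find
\begin{equation}
\int_{b_p}\theta_s=\mu_p(T)\int_{\sqrt\eps B^4}\Omega_s
=\mu_p(T)\;\eps^2\int_{B^4}g(\sqrt\eps\,w,s)\,d^4w .
\end{equation}
The last integral is even in $\sqrt\eps$, hence holomorphic in $(\eps,s)$. At the origin it equals $\frac{\pi^2}{2}g(0,0)\neq0$. By continuity the identity also holds for $\eps=0$. Now substitute $\eps=\eps_p(s)$. \qed

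\head{Ruled Surfaces over a Nodal Curve}

Let $F$ be a smooth projective threefold with $h^{2,0}=h^{3,0}=0$. Let $\Sigma\subset F$ be a nodal curve with smooth components $\Sigma_i$ of genus $g_i$. For $i\ne j$ put $N_{ij}=\#(\Sigma_i\cap\Sigma_j)$, and put $N_i=\sum_{j\ne i}N_{ij}$. Suppose that the blow-up $\varphi\colon D\to F$ along $\Sigma$ is a divisor in $X$. Its exceptional divisor is $Z=\sum Z_i$, where $Z_i$ is a ${\bf P}^1$ bundle over $\Sigma_i$.

\begin{theorem}\label{general}
In this situation the following hold.
\begin{enumerate}
\item[(a)] Over all of $M$, $D$ deforms to the blow-up of a smooth threefold $F_s$ along a curve $\Sigma_s$. Near a node $p$ the curve is $\{w_2=0,\ w_3w_4+\eps_p(s)=0\}$.
\item[(b)] After rescaling the $\eps_p$ by units, the superpotential of $\sum\nu_iZ_i$ is equ.~(\ref{W}) for all real $\nu_i$. Divisor classes pulled back from $F$ to $D$ have vanishing superpotential.
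\item[(c)] Suppose that the nodes are {\em independent}, that is, the $d\eps_p(0)$ are linearly independent. Then the supersymmetric locus is smooth and reduced. It is defined by $\eps_p=0$ for those $p\in\Sigma_i\cap\Sigma_j$ with $\nu_i\neq\nu_j$. If the $\nu_i$ are pairwise distinct, it is the locus on which $\Sigma_s$ splits into deformations of the $\Sigma_i$.
\item[(d)] The intersection numbers in $X$ are
\begin{equation}\label{ZZ}
Z_i\cdot Z_j=-2N_{ij}\quad(i\neq j),\qquad Z\cdot Z_i=-(2g_i-2+N_i),\qquad Z_i^2=2-2g_i+N_i .
\end{equation}
\end{enumerate}
\end{theorem}

\proof Locally on $F$ we have $\Sigma=\{\alpha=\beta=0\}$ with $\alpha$ a coordinate, and
\begin{equation}\label{local}
D=\{y\,\alpha=e\,\beta\}\subset F\times{\bf P}^1_{[y:e]} .
\end{equation}
At a node we may take $\alpha=w_2$ and $\beta=w_3w_4$. So $D$ is smooth apart from one double point $yw_2=w_3w_4$ over each node, in the chart $e=1$.

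(a) We have $R\varphi_*\cO_D=\cO_F$, and $\cO_D(D)=K_D$ by adjunction. Thus $H^k(\cO_D(D))$ is dual to $H^{3-k}(\cO_F)$, which vanishes for $k=0,1$. Therefore $D$ extends to a unique family $D_s$. By [\ref{KM}, Prop.~11.4], a morphism of compact complex spaces with $\varphi_*\cO=\cO$ and $R^1\varphi_*\cO=0$ extends to every small deformation of its source, with a deformation of $F$ as target. This gives $D_s\to F_s$.

Since $K_D=\varphi^*K_F+Z$, the bundle $\cO_D(-D)$ is, locally over $F$, the bundle $\cO(1)$ in equ.~(\ref{local}). Its $R^1\varphi_*$ vanishes. So its sections $y,e$ extend to $D_s$ and embed it in $F_s\times{\bf P}^1$. The image is a flat deformation of equ.~(\ref{local}), and hence has the form $y\alpha_s=e\beta_s$. This is the blow-up of $\Sigma_s=\{\alpha_s=\beta_s=0\}$. The Morse lemma on the surface $\alpha_s=0$ gives the stated form. Up to a unit the resulting $\eps_p$ is that of Lemma~\ref{period}, because both generate the ideal of the locus where the double point of $D_s$ persists.

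(b) Near $p\in\Sigma_i\cap\Sigma_j$ the surfaces $Z_i$ and $Z_j$ are the planes $w_2=w_3=0$ and $w_2=w_4=0$. The link of either plane is a fiber of the trivial $S^3$ bundle $\Lambda_p\to{\bf P}^1$ given by a small resolution. It therefore generates $H_3(\Lambda_p)$. Any Cartier divisor has $\mu_p=0$, since its line bundle is trivial near $p$. This applies to pullbacks from $F$ and to $Z_i+Z_j=\{w_2=0\}$. Hence $\mu_p(Z_i)=-\mu_p(Z_j)=\pm1$. Apply Lemma~\ref{period} and replace $\eps_p$ by $\sqrt{\pm v_p}\,\eps_p$.

(c) The $\eps_p$ are part of a coordinate system on $M$. By equ.~(\ref{W}), $W$ and its derivatives generate the same ideal as the $\eps_p$ with $\nu_i\ne\nu_j$. Where all nodes persist, the normalizations of the $\Sigma_s$ form a smooth family, so each $\Sigma_i$ deforms separately. Elsewhere a node is smoothed and two components merge.

(d) For $i\neq j$ the smooth surfaces $Z_i$, $Z_j$ meet cleanly in $N_{ij}$ fibers $f\cong{\bf P}^1$. The normal bundle of $f$ has degree $-2$ in $X$ and degree $0$ in each surface. So the excess bundle has degree $-2$, which gives the first formula.

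Next, $Z$ is a Cartier divisor in the Cartier divisor $D$. Therefore $Z\cdot Z_i$ is the degree of $\cO(D)\cdot\cO_D(Z)=(\varphi^*K_F+Z)\cdot Z$ on $Z_i$. Now $Z_i$ is the projectivization of the normal bundle ${\cal N}$ of $\Sigma$, restricted to $\Sigma_i$, and $\cO_D(Z)$ restricts to $\cO(-1)$. Thus
\[
Z\cdot Z_i=-K_F\cdot\Sigma_i-\deg{\cal N}|_{\Sigma_i}=-\deg\omega_\Sigma|_{\Sigma_i}=-(2g_i-2+N_i).
\]
The third formula follows from the first two. \qed

\section{\label{SU5}The $SU(5)$ Model with a Reducible Curve}

Let $S=\{z=0\}$ have class $r$, and put $L=c_1(B_3)$, so that $r|_S=-t$ and $L|_S=c_1-t$. The Tate form is
\begin{equation}\label{Tate}
y^2+a_1xy+a_3z^2y=x^3+a_2zx^2+a_4z^3x+a_6z^5 .
\end{equation}
The coefficient $a_i$ is a section of $L_i$, where
\[
L_1=L,\quad L_2=2L-r,\quad L_3=3L-2r,\quad L_4=4L-3r,\quad L_6=6L-5r .
\]
On $S$ it has class $ic_1-t$. We put $h=a_1|_S$ and $q=a_3|_S$. In this section and the next we assume:
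\begin{itemize}
\item[(A)] $B_3$ is a smooth projective rational threefold and $S$ is a del Pezzo surface.
\item[(B)] Every section of $L_i|_S$ extends to $B_3$. The bundles $L_3$ and $L_4$ are globally generated, and $L_6-r$ is very ample.
\end{itemize}
For instance, both hold for a plane, a quadric or a cubic in ${\bf P}^3$.

We use the standard crepant blow-ups [\ref{KMW}, \ref{LSN}]
\[
(x,y,z|e_1),\qquad (y,e_1|e_4),\qquad (x,e_4|e_2),\qquad (y,e_2|e_3),
\]
where the last entry names the new exceptional coordinate. Afterwards $z=e_0e_1e_2e_3e_4$. Away from the zero section $\sigma$, the fourfold $\pi\colon X\to B_3$ is
\begin{equation}\label{X}
y^2e_3e_4+a_1xy+a_3ye_0^2e_1e_4=x^3e_1e_2^2e_3+a_2x^2e_0e_1e_2+a_4xe_0^3e_1^2e_2e_4+a_6e_0^5e_1^3e_2e_4^2 .
\end{equation}
Let us go through the relevant loci.
\begin{itemize}
\item {\em Codimension one:} The divisors $D_a=\{e_a=0\}$, $a=0,\dots,4$, are fibered over $S$ with generic fibers $f_a\cong{\bf P}^1$. For $a,b\geq1$ we have $D_b\cdot f_a=-A_{ab}$, with $A$ the Cartan matrix of $SU(5)$. If $(h)$ is smooth, then $D_0,D_1,D_2,D_4$ are smooth, cf.~appendix~\ref{smooth}.

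The last center is a ${\bf P}^1$ bundle $F\to S$ with fiber coordinates $[x:e_4]$, on which we may set $e_0=e_1=1$. Equ.~(\ref{X}) then gives
\begin{equation}\label{D3}
D_3=\{y\,\alpha=e_2\,\beta\},\qquad \alpha=a_1x+a_3e_4,\qquad\beta=a_2x^2+a_4xe_4+a_6e_4^2 .
\end{equation}
So {\em $D_3$ is the blow-up of $F$ along the curve $\Sigma=\{\alpha=\beta=0\}$}.

\item {\em Codimension two:} Suppose that $(h)$ and $(q)$ meet transversally. Then $\St=\{\alpha=0\}$ is the blow-up of $S$ in the points $h=q=0$. Let $E$ be the sum of the exceptional curves. If $\tau$ is the class of $\{e_4=0\}$ in $F$, then $x$ has class $\tau+2c_1$, and $\tau|_{\St}=c_1-t-E$ is the proper transform of $(h)$. Thus $\Sigma\subset\St$ has class $8c_1-3t-2E$. Its image in $S$ is the matter curve
\begin{equation}
P=a_2a_3^2-a_1a_3a_4+a_1^2a_6=0 .
\end{equation}
The fiber $f$ of the exceptional divisor $Z\to\Sigma$ satisfies
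\begin{equation}\label{weight}
(D_1,D_2,D_3,D_4)\cdot f=(0,1,-1,0).
\end{equation}
This is a weight of the ${\bf\overline5}$, and $Z$ is the corresponding matter surface.

\item {\em Codimension three:} Let $\Sigma_i$ be the components of $\Sigma$ and $P_i$ their images in $S$. We put
\begin{equation}\label{counts}
\xi_i=\Sigma_i\cdot\tau,\qquad \delta_i=\Sigma_i\cdot E,\qquad N_{ij}=\Sigma_i\cdot\Sigma_j,\qquad M_{ij}=P_i\cdot P_j-N_{ij}\quad(i\ne j).
\end{equation}
Generically $\xi_i$ counts the $E_6$ points $a_1=a_2=0$ on $P_i$, and $\delta_i$ counts the branches of $P_i$ through the $D_6$ points $a_1=a_3=0$. The number $M_{ij}$ counts the $D_6$ points shared by $P_i$ and $P_j$, and $N_{ij}$ counts their other crossings. Note that $(c_1-t)\cdot P_i=\xi_i+\delta_i$.
\end{itemize}

\head{The Splittings and their Fluxes}

We call $(h,q,\Sigma)$ an {\em admissible splitting} if
\begin{enumerate}
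\item $(h)$ is smooth or empty, and $(q)$ meets it transversally;
\item $\Sigma\subset\St$ is a nodal curve of class $8c_1-3t-2E$ with smooth components, none of which lies over $(h)$;
\item each component is unobstructed, in the sense that $H^1(\Sigma_i,\cO_{\Sigma_i}(\Sigma_i))=0$.
\end{enumerate}
By adjunction the last condition holds whenever $-K_{\St}\cdot\Sigma_i>0$.

For $\kappa\in H^2(S)$ let $D_a|_\kappa\in H^4(X)$ be the pushforward of the pullback of $\kappa$ to $D_a$. The class $\kappa$ need not come from $B_3$. It does extend to a tubular neighborhood of $S$, so intersections with $D_a|_\kappa$ can be computed as for a product $D_a\cdot\pi^*\kappa$. In particular
\begin{equation}\label{rules}
D_a|_\kappa\cdot D_b|_{\kappa'}=-A_{ab}\,\kappa\cdot\kappa',\qquad Z_i\cdot D_a|_\kappa=(D_a\cdot f)\,P_i\cdot\kappa .
\end{equation}
We define
\begin{equation}\label{flux}
G_i=Z_i+\tfrac15\,(D_1+2D_2-2D_3-D_4)|_{P_i},\qquad G=\sum_i\nu_iG_i .
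\end{equation}

\begin{theorem}\label{main}
Every admissible splitting is realized by a smooth fourfold (\ref{X}). On any such fourfold the following hold.
\begin{enumerate}
\item[(a)] $G$ is orthogonal to $\sigma\cdot\pi^*\omega$ and $\pi^*\omega\cdot\pi^*\omega'$ for all $\omega,\omega'\in H^2(B_3)$, and to all $D_a|_\kappa$ with $a\ge1$. Moreover $G\wedge\pi^*\omega=0$. Thus $G$ preserves Lorentz invariance and $SU(5)$, and it is primitive in the F-theory limit. There is no further $U(1)$.
\item[(b)] The quantization condition $G+\frac12c_2(X)\in H^4(X,{\bf Z})$ of [\ref{Wi}] holds if
\begin{equation}\label{quant}
k_i=2\nu_i\ \mbox{ are odd integers}\qquad\mbox{and}\qquad\sum_ik_iP_i\in5H^2(S,{\bf Z}).
\end{equation}
\item[(c)] The nodes are independent, and $W_G$ is given by equ.~(\ref{W}). If the $\nu_i$ are pairwise distinct, the supersymmetric locus in $M$ is the locus on which the matter curve stays split. It is smooth and reduced of codimension $\sum_{i<j}N_{ij}$, and the Hessian of $W_G$ is nondegenerate transverse to it.
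\end{enumerate}
\end{theorem}

The conditions in (b) and (c) can always be met together, for example by taking the $k_i$ to be distinct odd multiples of five. The remaining constraint is the tadpole, which we treat in section~\ref{tadpole}.

\vskip 0.2cm
\proof We first show that every section of $\cO_{\St}(\Sigma)$ is the restriction of some $\beta$. The obstruction to extending it from $\St$ to $F$ lies in
\begin{equation}\label{lift}
H^1(F,\cO(\tau+3c_1))=H^1(S,\cO(3c_1))\oplus H^1(S,\cO(c_1)),
\end{equation}
which is zero by Kodaira vanishing. A section on $F$ is a triple $(a_2,a_4,a_6)$ on $S$. By (B) these sections, and also $h$ and $q$, extend to $B_3$.

{\em Smoothness.} We may still replace $a_6$ by $a_6+zc$, with $c$ any section of $L_6-r$. For generic $c$ the fourfold is smooth over $B_3-S$ by Bertini's theorem, and it is always smooth along $\sigma$. Over $S$ it is smooth at every smooth point of one of the Cartier divisors $D_a$. This leaves the finitely many double points of $D_3$, where $e_2\ne0$.

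At such a point consider the derivative of equ.~(\ref{X}) with respect to $e_3$. If $e_4\neq0$, the replacement changes it by a nonzero multiple of the value of $c$, so it is nonzero for generic $c$. If $e_4=0$, it equals $\pm x^3e_2^2\neq0$. Thus $X$ is smooth. It has $K_X=0$ because the blow-ups are crepant, and $h^{1,0}=h^{2,0}=0$ because $B_3$ is rational.

(a) The surfaces in equ.~(\ref{flux}) do not meet $\sigma$, and they map to curves in $B_3$. This gives the first two orthogonality relations. The third follows from equs.~(\ref{weight}) and (\ref{rules}), since $A$ maps $\frac15(1,2,-2,-1)$ to $(0,1,-1,0)$. By appendix~\ref{H2}, $H^2(X,{\bf Q})$ is spanned by $\sigma$, the $\pi^*\omega$ and $D_1,\dots,D_4$. So there is no further $U(1)$. Also $G\wedge\pi^*\omega$ pairs to zero with all of $H^2(X)$ and hence vanishes.

(b) In appendix~\ref{c2} we show that
\begin{equation}\label{c2mod2}
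c_2(X)\equiv Z+r\,(D_1+D_4)\pmod 2 .
\end{equation}
Write $\sum k_iP_i=5\kappa$. As the $k_i$ are odd, $\kappa\equiv8c_1-3t\equiv r|_S$ modulo $2$. Therefore the integral class
\[
2G=\sum k_iZ_i+(D_1+2D_2-2D_3-D_4)|_\kappa
\]
is congruent to $c_2(X)$.

(c) Theorem~\ref{general} applies to $D_3$. For $a=1,2,4$ the divisor $D_a$ is smooth and generically a ${\bf P}^1$ fibration over $S$, so it has $h^{2,0}=h^{3,0}=0$. It deforms with $X$ as in the proof of Theorem~\ref{general}(a), and Lemma~\ref{period} shows that $D_a|_\kappa$ has zero superpotential. So does $D_3|_\kappa$, by Theorem~\ref{general}(b). Hence $W_G$ is the superpotential of $\sum\nu_iZ_i$.

It remains to prove independence, for which we use the classical argument of Severi. Vary $a_2,a_4,a_6$ with $a_1,a_3$ fixed. By equ.~(\ref{D3}), $d\eps_p$ is then a nonzero multiple of the value at $p$ of the variation of $\beta$. By equ.~(\ref{lift}) and (B), this variation can be any section of $\cO_{\St}(\Sigma)$. Let ${\cal I}$ be the ideal of the nodes in $\St$. A section of $\cO_\Sigma(\Sigma)$ which vanishes at the nodes is the same as a section of $\cO_{\Sigma_i}(\Sigma-\sum_{j\neq i}\Sigma_j)$ for each $i$. So there is an exact sequence
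\begin{equation}
0\to\cO_{\St}\to{\cal I}(\Sigma)\to\bigoplus_i\cO_{\Sigma_i}(\Sigma_i)\to0 .
\end{equation}
Both outer terms have $H^1=0$, hence $H^1({\cal I}(\Sigma))=0$. Thus the values at the nodes can be prescribed freely, and the $d\eps_p$ are independent. Now apply Theorem~\ref{general}(c). \qed

\section{\label{tadpole}Flux Charge and Tadpole Cancellation}

The number of three-branes is $n_3=\frac{1}{24}e(X)-\frac12G^2$ [\ref{Wi}], and supersymmetry requires $n_3\ge0$. Our $X$ is a smooth member of the family (\ref{X}), so it has the Euler number of the generic member [\ref{MSN}, \ref{EJK}],
\begin{equation}\label{euler}
e(X)=288+360L^3-750L^2r+525Lr^2-120r^3 .
\end{equation}
The net number of generations is $\chi=\int_ZG$. It counts the ${\bf\overline5}$ and, by anomaly cancellation, the ${\bf 10}$ [\ref{MSN}, \ref{KMW}].

\begin{theorem}\label{charge}
For the flux (\ref{flux}) on an admissible splitting,
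\begin{eqnarray}
\chi&=&\frac15\sum_i\nu_i\,(2\delta_i-3\xi_i),\label{chi}\\
G^2&=&\frac15\sum_i\nu_i^2\,(2\delta_i-3\xi_i)+\frac15\sum_{i<j}(\nu_i-\nu_j)^2\,(6N_{ij}-4M_{ij}).\label{G2}
\end{eqnarray}
\end{theorem}

\proof Each $G_i$ is orthogonal to the $D_a|_\kappa$. So equs.~(\ref{weight}) and (\ref{rules}) give
\begin{equation}\label{GG}
G_i\cdot G_j=G_i\cdot Z_j=Z_i\cdot Z_j+\tfrac45\,P_i\cdot P_j .
\end{equation}
For $i\ne j$ this equals $-\frac15(6N_{ij}-4M_{ij})$ by equ.~(\ref{ZZ}). Adjunction on $\St$ gives
\begin{equation}\label{ZZi}
Z\cdot Z_i=-(K_{\St}+\Sigma)\cdot\Sigma_i=-(7c_1-3t-E)\cdot\Sigma_i .
\end{equation}
Summing equ.~(\ref{GG}) over $j$ we obtain
\[
G_i\cdot Z=-(7c_1-3t)\cdot P_i+\delta_i+\tfrac45(8c_1-3t)\cdot P_i=\delta_i-\tfrac35(c_1-t)\cdot P_i=\tfrac15(2\delta_i-3\xi_i).
\]
This is equ.~(\ref{chi}). Equ.~(\ref{G2}) follows from the identity
\[
G^2=\sum_i\nu_i^2\sum_jG_i\cdot G_j-\sum_{i<j}(\nu_i-\nu_j)^2\,G_i\cdot G_j .
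\]
\qed

If all $\nu_i$ are equal to $5\lambda$, then $W_G=0$ and $G^2=5\lambda^2(6c_1-t)(c_1-t)$. This is the known vertical flux [\ref{MSN}].

\head{The Locus $P\cap Q$}

Equs.~(\ref{ZZ}) and (\ref{ZZi}) give $Z_i^2=-2\Sigma_i^2+(9c_1-3t-3E)\cdot\Sigma_i$, and $9c_1-3t$ is the class of the curve $(Q)$ of [\ref{AC}]. Consider the pseudo-separation case $t=c_1$, in which the unmatched term was found there. Then $E=0$, and counting with multiplicities we get
\begin{equation}
G^2=\sum_i\nu_i^2\;\#(P_i\cap Q)-\frac65\Big(\sum_i\nu_iP_i\Big)^2=\frac65\sum_{i<j}(\nu_i-\nu_j)^2N_{ij}.
\end{equation}
So the number of points in $P\cap Q$ does enter the tadpole, but through the flux. For irreducible $(P)$ the two terms in the middle expression cancel.

\head{The Heterotic Five-Branes}

Let $B_3$ be the ${\bf P}^1$ bundle over $S$ with twist $t$, as in [\ref{AC}]. Then $L^3=6c_1^2+2t^2$, and equ.~(\ref{euler}) becomes $e(X)=288+1410c_1^2+975c_1t+375t^2$. This equals $24n_5$ for a dual $SU(5)\times E_8$ bundle with vanishing spectral twist $\gamma$ [\ref{AC}]. A twist enters $c_2$ of the bundle only through the term $-\frac12\gamma^2$ times the fiber class [\ref{FMW}]. Hence $n_3=n_5$ is equivalent to $G^2=-\gamma^2$, the relation proposed in [\ref{CD}]. We check it for our fluxes.

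The heterotic threefold $Y\to S$, with fiber coordinates $[x:y:\zeta]$ of weights $(2,3,1)$, is a double cover of $F$ via $e_4=\zeta^2$. The spectral surface is $C=\{y\alpha=\zeta\beta\}$, which we assume to be smooth. Write $\pi_C\colon C\to S$ for the fivefold cover and $\sigma_C=\{\zeta=0\}\cap C$.

The preimages $\Gamma_i\subset Y$ of the $\Sigma_i$ lie in $C$, and $\Gamma_i\cdot\Gamma_j=2N_{ij}$ for $i\neq j$. The divisor of $\alpha$ on $C$ is $\sigma_C+\sum\Gamma_j$, so $\sum\Gamma_j\sim\sigma_C+\pi_C^*(3c_1-t)$. Since $\tau$ pulls back to $2\sigma_C$,
\[
\Gamma_i\cdot\sum_j\Gamma_j=\xi_i+2(3c_1-t)\cdot P_i=(7c_1-3t-E)\cdot\Sigma_i .
\]
Comparison with equs.~(\ref{ZZ}) and (\ref{ZZi}) shows that $\Gamma_i\cdot\Gamma_j=-Z_i\cdot Z_j$ for all $i,j$. The class
\begin{equation}
\gamma=\sum_i\nu_i\Big(\Gamma_i-\tfrac25\,\pi_C^*P_i\Big)
\end{equation}
satisfies $\pi_{C*}\gamma=0$ and $\gamma^2=(\sum\nu_i\Gamma_i)^2-\frac45(\sum\nu_iP_i)^2=-G^2$. Thus $n_3=n_5$.

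The ramification class of $\pi_C$ is $5\sigma_C+\pi_C^*(7c_1-t)$. Under the conditions (\ref{quant}), $2\gamma\equiv\sum\Gamma_i$ is congruent to it modulo $2$. So $\gamma$ also defines a spectral line bundle.

\head{A Three-Generation Model with Three Components}

Take $S={\bf P}^2$ with line class $l$, and let $B_3={\bf P}(\cO\oplus\cO(2))$ with $S$ the section of normal bundle $\cO(-2)$. Thus $t=2l$, and $S$ can be contracted. The nef cone of $B_3$ is spanned by $l$ and $\rho=r+2l$, and
\[
(L_1,L_2,L_3,L_4,L_6-r)=(l+2\rho,\ 4l+3\rho,\ 7l+4\rho,\ 10l+5\rho,\ 18l+6\rho).
\]
These classes are very ample, and sections on $S$ extend along the ${\bf P}^1$ fibers. So (A) and (B) hold. Equ.~(\ref{euler}) gives $e(X)=20328=24\cdot847$.

Here $(h)$ is a line, $(q)$ has degree $7$, and $(P)$ has degree $18$. There are seven $D_6$ points, with exceptional curves $E_1,\dots,E_7$. We choose general curves in the following classes.
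\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & class & $-K_{\St}\cdot\Sigma_i$ & $\xi_i$ & $\delta_i$ & $k_i$\\
\hline\hline
$\Sigma_u$ & $l$ & $3$ & $1$ & $0$ & $-1$\\ \hline
$\Sigma_d$ & $l-E_1$ & $2$ & $0$ & $1$ & $5$\\ \hline
$\Sigma_m$ & $16l-E_1-2(E_2+\dots+E_7)$ & $35$ & $3$ & $13$ & $1$\\ \hline
\end{tabular}
\end{center}
Each class is a sum of the base point free classes $l$ and $l-E_a$. The first two curves are rational, and the third is connected because $\Sigma_m^2=231>0$. By Bertini's theorem the union is nodal with three smooth components, so the splitting is admissible. The curve $P_u$ passes through an $E_6$ point, and $P_d$ meets $P_m$ in a $D_6$ point, as the up and down type Yukawa couplings require.

We have $N_{ud}=1$, $N_{um}=16$ and $N_{dm}=15$, and the only nonzero $M_{ij}$ is $M_{dm}=1$. The $k_i$ are odd and distinct, and $\sum k_iP_i=20\,l$, so the flux is quantized. Theorem~\ref{charge} gives
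\begin{eqnarray}
\chi&=&\tfrac1{10}\,(3+10+17)\;=\;3,\\
G^2&=&\tfrac1{20}\,(-3+50+17)+\tfrac1{20}\,(36\cdot6+4\cdot96+16\cdot86)\;=\;102,\\
n_3&=&847-51\;=\;796 .
\end{eqnarray}
This vacuum has three generations and cancels the tadpole without anti-branes. Its flux fixes exactly the $32$ moduli which would join the three curves. For comparison, equs.~(\ref{quant}) and (\ref{chi}) with irreducible $(P)$ give only odd multiples of eight generations on this base.

\section{The Mechanism for General $SU(n)$}

Theorem~\ref{general} is not tied to $n=5$. For $n\geq4$ take the Tate form with vanishing orders $(0,1,k,k,2k)$ if $n=2k$, and $(0,1,k,k+1,2k+1)$ if $n=2k+1$. Perform the $n-1$ blow-ups [\ref{LSN}]
\[
(x,y,z|\hat e_1),\quad (y,\hat e_1|\hat e_2),\quad (x,\hat e_2|\hat e_3),\quad (y,\hat e_3|\hat e_4),\quad\dots
\]
By induction every center after the first is a ${\bf P}^1$ bundle over $S$. Call the last one $F$, and put $e=\hat e_{n-2}$ and $e'=\hat e_{n-3}$. Along the last exceptional divisor $D$, the functions $(x,y,z)$ vanish to orders $(k,k,1)$ for even $n$ and $(k,k+1,1)$ for odd $n$. Keeping the terms of lowest order we find
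\begin{eqnarray}
n=2k:&&D=\{x\,(a_4e'-a_1y)=e\,(y^2+a_3ye'-a_6e'^2)\},\\
n=2k+1:&&D=\{y\,(a_1x+a_3e')=e\,(a_2x^2+a_4xe'+a_6e'^2)\}.
\end{eqnarray}
In both cases $D$ is the blow-up of $F$ along a curve $\Sigma$ which lies over the curve of fundamental matter.

Assume now that $X$ is smooth, that $p_g(S)=0$, and that $\Sigma$ is nodal with smooth components whose images $P_i$ have classes restricted from $H^2(B_3,{\bf Q})$. The fiber of $Z$ has degree $-1$ on $D$, degree $1$ on the adjacent divisor $\{e=0\}$, and degree $0$ on the others. It is thus a fundamental or antifundamental weight, of norm $(n-1)/n$. As in equ.~(\ref{flux}) we make $Z_i$ orthogonal to the Cartan fluxes by adding products of divisor classes. These stay of type $(2,2)$ and do not change the superpotential. So $G=\sum\nu_iG_i$ again has the superpotential (\ref{W}), and it stabilizes the splitting if the nodes are independent and the $\nu_i$ are distinct. The computation in equ.~(\ref{GG}) becomes
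\begin{equation}
G^2=\sum_i\nu_i^2\,(2-2g_i+N_i)-4\sum_{i<j}\nu_i\nu_jN_{ij}+\frac{n-1}{n}\Big(\sum_i\nu_iP_i\Big)^2 .
\end{equation}
In the pseudo-separation case $t=c_1$ the curve $\Sigma\cong(P)$ has class $nc_1$. Then $G_i\cdot Z=0$, and
\begin{equation}
G^2=\frac{n+1}{n}\sum_{i<j}(\nu_i-\nu_j)^2N_{ij}.
\end{equation}
For $n\neq5$ smoothness and independence are assumptions here, and we have not determined the quantization condition.

\appendix
\section{Appendix}

This appendix supplies three facts about the fourfold (\ref{X}) which were used in section~\ref{SU5}.

\subsection{\label{smooth}Smoothness of $D_0$, $D_1$, $D_2$, $D_4$}

The blow-ups forbid the simultaneous vanishing of each of the sets
\[
(x,e_4),\quad(y,e_2),\quad(y,e_1),\quad(e_1,e_3),\quad(e_0,e_2),\quad(e_0,e_3),\quad(x,y,e_0).
\]
We apply the Jacobian criterion in these homogeneous coordinates. Only $D_0$ meets $\sigma$, and it is smooth there.
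\begin{itemize}
\item $D_0$ is $y^2e_3e_4+a_1xy=x^3e_1e_2^2e_3$ with $e_2e_3\neq0$. The derivatives in $e_4$ and $e_1$ both vanish only at $x=y=0$, which is forbidden.
\item $D_1$ is $ye_3e_4+a_1x=0$ with $ye_3\ne0$. The derivative in $e_4$ is nonzero. Note also that $x\neq0$ on $D_1$, since $x=0$ would force $e_4=0$.
\item $D_2$ is $ye_3e_4+a_1x+a_3e_0^2e_1e_4=0$ with $y\ne0$. The derivative in $e_3$ vanishes only if $e_4=0$. Then $x\neq0$ and $h=0$, and the derivative along $S$ is $x\,dh\ne0$.
\item $D_4$ is $a_1y=xe_1e_2(xe_2e_3+a_2e_0)$ with $x\neq0$. The derivative in $e_3$ vanishes only if $e_1e_2=0$. Then $y\ne0$ and $h=0$, and the derivative along $S$ is $y\,dh\neq0$.
\end{itemize}

\subsection{\label{H2}The Second Cohomology}

As $H^2(X)$ is constant in a smooth family, we may take all $a_i$ generic. Let $X^\circ$ be the complement of $\sigma$ and the $D_a$. It lies in the total space ${\cal E}$ of $L^{\otimes2}\oplus L^{\otimes3}$ over $B_3-S$. It is a generic member of the linear system spanned by $y^2-x^3$ and the other terms of equ.~(\ref{Tate}).

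By (B) this system defines an injective morphism from ${\cal E}$ to projective space. Indeed the terms $a_6z^5$ determine the point of the base, and the terms $a_4z^3x$ and $a_3z^2y$ then determine $x$ and $y$. We use the following Lefschetz theorem [\ref{GM}]. For a quasi-finite morphism from a smooth connected $d$-fold to projective space, the inclusion of the preimage of a generic hyperplane is $(d-1)$-connected. With $d=5$ it gives $H^2(X^\circ)=H^2({\cal E})=H^2(B_3-S)$.

Since $H^1(S)=0$, the Gysin sequence shows that $H^2(B_3)$ surjects onto this group. The kernel of $H^2(X)\to H^2(X^\circ)$ is spanned by $\sigma$ and the $D_a$. Finally $D_0=r-D_1-\dots-D_4$.

\subsection{\label{c2}The Second Chern Class Modulo Two}

The class $c_2(X)$ was computed in [\ref{MSN}, \ref{KMW}]. We derive the form (\ref{c2mod2}) needed here. Embed the Weierstrass model in a ${\bf P}^2$ bundle with hyperplane class $H$. On $X$ we have $H=3\sigma$, $H(H+3L)=0$, and $HD_a=0$ for $a\geq1$. Put
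\[
R=D_1+D_2+D_3+D_4,\qquad U=D_1+2D_2+2D_3+D_4,\qquad V=D_1+2D_2+3D_3+2D_4 .
\]
The coordinates $x$ and $y$ have classes $[x]=H+2L-U$ and $[y]=H+3L-V$. Blowing up a smooth complete intersection of divisors $T_k$, with exceptional divisor $T$, multiplies the total Chern class by $(1+T)\prod_k(1+T_k-T)/(1+T_k)$ [\ref{Al}]. Together with adjunction this gives
\[
c(X)=c(B_3)\,\frac{(1+H)(1+[x])(1+[y])\prod_{a=0}^4(1+D_a)}{(1+r)(1+3H+6L-U-V)},
\]
and therefore
\begin{equation}
c_2(X)=\big(c_2(B_3)+11L^2+4HL\big)+UV-L(4U+3V)+rR-\sum_{1\le a\le b\le4}D_aD_b .
\end{equation}
The first bracket is even, because the Wu class $w_4+w_2^2$ of the six-manifold $B_3$ vanishes, cf.~[\ref{CS}]. Modulo $2$ we are left with
\begin{equation}\label{rest}
c_2(X)\equiv D_2R+D_3^2+D_4^2+L(D_1+D_3)+rR .
\end{equation}
Appendix~\ref{smooth} provides the following relations.
\begin{itemize}
\item $D_0D_2=0$ gives $D_2R=rD_2$.
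\item $D_0D_3=D_1D_3=0$ gives $D_3^2\equiv D_3(r+D_2+D_4)$.
\item $[x]D_4=0$ gives $D_4^2\equiv D_1D_4$, and $[x]D_1=[y]D_1=0$ gives $D_1D_4=LD_1$.
\end{itemize}
Inserting these in equ.~(\ref{rest}) we obtain $c_2(X)\equiv D_3(D_2+D_4+L)+r(D_1+D_4)$.

By equ.~(\ref{D3}) the divisor of $\alpha$ on $D_3$ is $Z+(D_2\cap D_3)$, and its class is $L_3+D_4$. Hence $Z=D_3(D_4-D_2+3L-2r)$. This is congruent to $D_3(D_2+D_4+L)$, which proves equ.~(\ref{c2mod2}).

\section{References}

\begin{enumerate}
\item\label{AC} B.~Andreas and G.~Curio, {\em From Local to Global in F-Theory Model Building}, arXiv:0902.4143.

\item\label{BGJW} R.~Blumenhagen, T.~W.~Grimm, B.~Jurke and T.~Weigand, {\em Global F-theory GUTs}, arXiv:0908.1784.

\item\label{EY} M.~Esole and S.-T.~Yau, {\em Small resolutions of SU(5)-models in F-theory}, arXiv:1107.0733.

\item\label{MSN} J.~Marsano and S.~Sch\"afer-Nameki, {\em Yukawas, G-flux, and Spectral Covers from Resolved Calabi-Yau's}, arXiv:1108.1794.

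\item\label{EJK} M.~Esole, P.~Jefferson and M.~J.~Kang, {\em Euler characteristics of crepant resolutions of Weierstrass models}, arXiv:1703.00905.

\item\label{KMW} S.~Krause, C.~Mayrhofer and T.~Weigand, {\em $G_4$ flux, chiral matter and singularity resolution in F-theory compactifications}, arXiv:1109.3454; {\em Gauge Fluxes in F-theory and Type IIB Orientifolds}, arXiv:1202.3138.

\item\label{DW} R.~Donagi and M.~Wijnholt, {\em Breaking GUT Groups in F-Theory}, arXiv:0808.2223; {\em Higgs Bundles and UV Completion in F-Theory}, arXiv:0904.1218.

\item\label{BCV} A.~P.~Braun, A.~Collinucci and R.~Valandro, {\em G-flux in F-theory and algebraic cycles}, arXiv:1107.5337; {\em Hypercharge flux in F-theory and the stable Sen limit}, arXiv:1402.4096.

\item\label{BMPW} J.~Borchmann, C.~Mayrhofer, E.~Palti and T.~Weigand, {\em SU(5) Tops with Multiple U(1)s in F-theory}, arXiv:1307.2902.

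\item\label{Bloch} S.~Bloch, {\em Semi-regularity and de Rham cohomology}, Invent. Math. {\bf 17} (1972) 51.\\
Y.~Bae, M.~Kool and H.~Park, {\em Counting surfaces on Calabi-Yau 4-folds I: Foundations}, arXiv:2208.09474.

\item\label{T} R.~P.~Thomas, {\em Nodes and the Hodge conjecture}, math/0212216.

\item\label{Bies} M.~Bies, M.~Cveti\v{c}, R.~Donagi, L.~Lin, M.~Liu and F.~Ruehle, {\em Machine Learning and Algebraic Approaches towards Complete Matter Spectra in 4d F-theory}, arXiv:2007.00009.

\item\label{GVW} S.~Gukov, C.~Vafa and E.~Witten, {\em CFT's from Calabi-Yau four-folds}, hep-th/9906070.

\item\label{KM} J.~Koll\'ar and S.~Mori, {\em Classification of three-dimensional flips}, J. Amer. Math. Soc. {\bf 5} (1992) 533.

\item\label{LSN} C.~Lawrie and S.~Sch\"afer-Nameki, {\em The Tate Form on Steroids: Resolution and Higher-Codimension Fibers}, arXiv:1212.2949.

\item\label{Wi} E.~Witten, {\em On flux quantization in M-theory and the effective action}, hep-th/9609122.\\
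S.~Sethi, C.~Vafa and E.~Witten, {\em Constraints on Low-Dimensional String Compactifications}, hep-th/9606122.

\item\label{FMW} R.~Friedman, J.~Morgan and E.~Witten, {\em Vector Bundles and F Theory}, hep-th/9701162.

\item\label{CD} G.~Curio and R.~Donagi, {\em Moduli in N=1 heterotic/F-theory duality}, hep-th/9801057.

\item\label{GM} M.~Goresky and R.~MacPherson, {\em Stratified Morse Theory}, Springer (1988), Part II.

\item\label{Al} P.~Aluffi, {\em Chern classes of blow-ups}, Math. Proc. Cambridge Philos. Soc. {\bf 148} (2010) 227.

\item\label{CS} A.~Collinucci and R.~Savelli, {\em On Flux Quantization in F-Theory}, arXiv:1011.6388.
\end{enumerate}

\end{document}
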